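\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\D}{\mathrm{D}}

\begin{document}

\title{Matching to many sides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which patterns of complements and substitutes guarantee a stable outcome in matching with bilateral or multilateral contracts. A pattern says, for each agent and each pair of her contracts, whether the two are complements, substitutes, or unrestricted. With transferable utilities, existence is guaranteed if and only if no circuit of contracts has an odd number of substitution links. With nontransferable utilities, exactly one more configuration must be excluded: a circuit of complements that is split by an outside contract. Existence under substitutability, under complementarity, in supply chains, and in matching to two sides are special cases.
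\end{abstract}

\section{Introduction}

Many markets bring together agents for whom contracts are complements and agents for whom they are substitutes. For instance,

$\bullet$ A political party gains from each new member, while a citizen chooses among several parties.

$\bullet$ A manufacturer needs both inputs and customers, but can replace one supplier with another.

$\bullet$ An association with scale economies may partner with a firm that hires in an ordinary labor market.

Stable outcomes are known to exist for a few arrangements of complements and substitutes. One is the two-sided market with substitutable contracts (\citealp{KC82}; \citealp{R84}; \citealp{HM05}), which extends to trading networks with same-side substitutes and cross-side complements (\citealp{O08}; \citealp{HK12}; \citealp{HKNOW13}). Another is the market in which all contracts are complements \citep{RY20}. \cite{H25} extends the latter to central agents who face two sides, with same-side complements and cross-side substitutes, and shows by an example that existence can fail with three sides.

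This paper finds all the arrangements that work. We allow any network of contracts, with any number of participants per contract. A \textbf{pattern} specifies how each agent may view each pair of her contracts. A \textbf{circuit} is a cyclic sequence of distinct contracts in which each contract is linked to the next, as a complement or a substitute, by a common participant.

With nontransferable utilities (NTU), a pattern guarantees a stable outcome if and only if it has no \textbf{odd circuit} and no \textbf{split circuit} (Theorem \ref{thm_NTU}). An odd circuit has an odd number of substitution links. A split circuit consists of complements, but one of its agents has a further contract that complements one of her two linked contracts and substitutes for the other. In particular, suppose each agent sorts her contracts into any number of sides of her own, with same-side complements and cross-side substitutes. Then existence is guaranteed exactly when every circuit switches sides an even number of times.

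With transferable utilities (TU), split circuits are harmless. Competitive equilibria, and likewise stable outcomes, are guaranteed if and only if there is no odd circuit (Theorem \ref{thm_TU}). This theorem also covers patterns that require some pairs of contracts to be independent. The two theorems contain both existence results of \cite{H25} and supply their converses. They also cover markets that combine his model with a labor market or a supply chain, to which neither his results nor those for trading networks apply.

Parity conditions have a long history in this area. \cite{AI91} show that the graphs guaranteeing a stable one-to-one matching are the bipartite ones, and \cite{N26} proves an analogue for network games with strategic substitutes. \cite{H22a,H22b} gives sufficient conditions for many-to-one matching that exclude certain odd cycles of acceptable sets. \cite{T14} extends the two-group condition of \cite{SY06} by excluding odd cycles among groups of goods. \cite{DKL01} study mixtures of substitutes and complements in two-sided TU markets, and \cite{BH21} study restrictions on the structure of multilateral ventures. According to \cite{H26}, a 2026 paper of Huang and Tian studies same-group complementarity and cross-group substitutability; we claim no novelty for existence in such two-group markets. The split circuit abstracts the counterexample of \cite{HK12} for cyclic trading networks.

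For exchange economies, \cite{DKM01}, \cite{BK19}, and \cite{JT24} characterize domains for equilibrium existence by unimodularity or by consistency across bundles. We borrow from this literature the use of edges of demand polytopes. Our conditions involve only pairs of contracts and differ across agents. The resulting domains need not be unimodular: complementarity alone permits the demand changes $(1,1,0)$, $(0,1,1)$, and $(1,0,1)$. Our arguments are also guided by the theory of matrices without odd cycles. Theorem \ref{thm_TU} parallels the integrality theorem of \cite{C73}, and the decomposition behind Theorem \ref{thm_NTU} parallels that of \cite{Y85}.

Section \ref{Sec_P} defines patterns and circuits. Sections \ref{Sec_NTU} and \ref{Sec_org} treat the NTU market and an application, and Sections \ref{Sec_TU} and \ref{Sec_plat} do the same for the TU market. The Appendix contains the proofs.

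\section{Preliminaries}\label{Sec_P}

Let $I$ be a finite set of agents and $X$ a finite set of contracts. Each contract $x$ has a nonempty set $\N(x)\subseteq I$ of participants. It is \textbf{unilateral} if $|\N(x)|=1$ and \textbf{bilateral} if $|\N(x)|=2$. For $Y\subseteq X$, write $Y_i\equiv\{x\in Y\mid i\in\N(x)\}$ and $\N(Y)\equiv\bigcup_{x\in Y}\N(x)$. We abbreviate $Y\cup\{y\}$ to $Y+y$ and $Y\setminus\{y\}$ to $Y-y$.

When all contracts are bilateral, they are the edges of a multigraph on $I$, called the \textbf{network}. A \textbf{cycle} of the network has distinct agents and may have length two. The network is \textbf{2-edge-connected} if it is connected and stays so when any one contract is deleted.

A \textbf{pattern} $\sigma$ assigns a set $\sigma_i(x,y)=\sigma_i(y,x)\subseteq\{+1,-1\}$ to each agent $i$ and each pair of distinct contracts $x,y\in X_i$. This set lists the directions in which either contract may affect her demand for the other. Thus $\{+1\}$ stands for complements, $\{-1\}$ for substitutes, $\{+1,-1\}$ for no restriction, and $\emptyset$ for independence. The pattern is \textbf{complete} if none of these sets is empty. Complements and substitutes are meant in the usual weak sense, so a complete pattern permits independence but never imposes it.

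\begin{definition}
A \textbf{circuit} is a sequence $(x_1,i_1,\dots,x_n,i_n)$ with $n\geq2$, together with signs $s_1,\dots,s_n$, such that the contracts $x_1,\dots,x_n$ are distinct and, with indices modulo $n$,
\[
x_k,x_{k+1}\in X_{i_k},\qquad i_k\neq i_{k+1},\qquad s_k\in\sigma_{i_k}(x_k,x_{k+1}).
\]
The triple $(x_k,i_k,x_{k+1})$ is its $k$th \textbf{link}. The circuit is
\begin{description}
\item[(i)] \textbf{odd} if $s_1\cdots s_n=-1$;
\item[(ii)] \textbf{positive} if $s_k=+1$ for all $k$;
\item[(iii)] \textbf{split} if it is positive and, for some link $(x,i,x')$ and some $y\in X_i$ not on the circuit, one of $\sigma_i(x,y)$ and $\sigma_i(x',y)$ contains $+1$ and the other contains $-1$.
\end{description}
\end{definition}

An agent may appear several times in a circuit, but two of her links never share a contract.

Two families of patterns underlie the known results. In a \textbf{two-group pattern}, each contract has a label $a(x)\in\{+1,-1\}$, and $\sigma_i(x,y)=\{a(x)a(y)\}$. \cite{H25} studies the case in which the groups are the left-side and right-side contracts; pure complementarity is the case of one group. In a \textbf{trading pattern}, each contract has a buyer and a seller, and $\sigma_i(x,y)=\{-a_i(x)a_i(y)\}$, where $a_i(x)$ is $+1$ if $i$ buys $x$ and $-1$ if she sells it. In both families the signs along any circuit multiply to $+1$. A two-group pattern has no split circuit. A positive circuit of a trading pattern is a directed cycle of sales, so a supply chain has no split circuit either.

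\section{Model with nontransferable utilities}\label{Sec_NTU}

\subsection{Setting}

Each agent $i$ has a \textbf{choice function} with $\Ch_i(Y)=\Ch_i(Y_i)\subseteq Y_i$ for all $Y\subseteq X$. Throughout, choice functions satisfy the \textbf{irrelevance of rejected contracts} (IRC) condition of \cite{AS13}:
\[
\Ch_i(Y)\subseteq Y'\subseteq Y\quad\text{implies}\quad\Ch_i(Y')=\Ch_i(Y).
\]
IRC holds whenever $\Ch_i$ picks the best subset under a strict preference over $2^{X_i}$. When we display a preference, we omit the sets ranked below $\emptyset$.

\begin{definition}
An outcome $Y\subseteq X$ is \textbf{individually rational} if $\Ch_i(Y)=Y_i$ for all $i$. A nonempty $Z\subseteq X\setminus Y$ \textbf{blocks} $Y$ if $Z_i\subseteq\Ch_i(Y\cup Z)$ for all $i\in\N(Z)$. An individually rational outcome that no set blocks is \textbf{stable}.
\end{definition}

This is the notion used by \cite{HK12} and \cite{H25}.

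\begin{definition}
The choice function $\Ch_i$ \textbf{conforms} to $\sigma$ if, for all $Y\subseteq X_i$, $x\in Y$, and $y\in X_i\setminus Y$,
\begin{align*}
x\in\Ch_i(Y+y)\setminus\Ch_i(Y)&\quad\text{implies}\quad +1\in\sigma_i(x,y),\\
x\in\Ch_i(Y)\setminus\Ch_i(Y+y)&\quad\text{implies}\quad -1\in\sigma_i(x,y).
\end{align*}
A preference conforms to $\sigma$ if its choice function does.
\end{definition}

For the two families of Section \ref{Sec_P}, conformity is Huang's condition and full substitutability, respectively.

\subsection{Characterization}

The following two markets have no stable outcome.

\begin{example}[An odd circuit]
Agents $i$ and $j$ can sign $x$ and $y$, and
\[
i:\{x\}\succ\{y\}\succ\emptyset,\qquad j:\{x,y\}\succ\{y\}\succ\emptyset.
\]
Only $\emptyset$ and $\{y\}$ are individually rational. They are blocked by $\{y\}$ and $\{x\}$, respectively.
\end{example}

\begin{example}[A split circuit, after \citealp{HK12}]
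Agents $i$ and $j$ can sign $x$ and $x'$, agents $i$ and $k$ can sign $y$, and
\[
i:\{x,y\}\succ\{x,x'\}\succ\{x\}\succ\emptyset,\qquad j:\{x,x'\}\succ\emptyset,\qquad k:\{y\}\succ\emptyset.
\]
Only $\emptyset$ and $\{x,x'\}$ are individually rational. They are blocked by $\{x,x'\}$ and $\{y\}$, respectively.
\end{example}

Our first theorem says that there is no other source of failure.

\begin{theorem}\label{thm_NTU}
For a complete pattern $\sigma$, the following are equivalent.
\begin{description}
\item[(i)] $\sigma$ has no odd circuit and no split circuit.
\item[(ii)] A stable outcome exists for all choice functions that conform to $\sigma$.
\item[(iii)] A stable outcome exists for all strict preferences that conform to $\sigma$.
\end{description}
\end{theorem}

In a \textbf{many-sides pattern}, each agent partitions her contracts into any number of sides. Contracts on the same side are complements, and contracts on different sides are substitutes. Such a pattern has no split circuit, because two contracts on the same side relate to any third contract in the same way.

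\begin{corollary}\label{cor_sides}
A many-sides pattern guarantees a stable outcome if and only if every circuit switches sides at an even number of links.
\end{corollary}

The necessity of (i) holds for every pattern. Our proof of sufficiency uses completeness, and we leave open whether (i) suffices in the NTU market for patterns that impose independence.

\subsection{Decomposition}

The proof of sufficiency first reduces the problem to bilateral contracts on a 2-edge-connected network. There, the absence of odd circuits forces every agent to have at most two sides, of one of the two known kinds.

\begin{proposition}\label{prop_type}
Suppose contracts are bilateral, the network is 2-edge-connected, and $\sigma$ is complete and has no odd circuit.
\begin{description}
\item[(i)] Each agent $i$ has a \textbf{type} $t_i\in\{+1,-1\}$ and labels $a_i:X_i\to\{+1,-1\}$ such that $\sigma_i(x,y)=\{t_ia_i(x)a_i(y)\}$ for all distinct $x,y\in X_i$.
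\item[(ii)] Two agents of different types, each with at least three contracts, can be separated by deleting two contracts.
\end{description}
\end{proposition}

Type $+1$ is Huang's central agent, and type $-1$ is a firm in a trading network. An agent with two contracts can be given either type. For any other agent, $t_i$ is the product of the three signs among any three of her contracts.

We combine the two types by means of two lemmas. Call an outcome $Y$ \textbf{supported} if there are \textbf{menus} $A_i\subseteq X_i$ such that
\[
\Ch_i(A_i)=Y_i\ \text{ for all }i,\qquad \bigcup_{i\in I}A_i=X.
\]
This is the fixed-point notion of \cite{F03} and \cite{HM05}. By IRC, the menus can be chosen so that each contract outside $Y$ is on exactly one of them. With complements, a supported outcome need not be stable.

The first lemma shows that a whole two-group market behaves like a single agent of type $+1$.

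\begin{lemma}\label{lma_group}
Suppose choices conform to a two-group pattern with labels $a$. For each $A\subseteq X$, one can select a stable outcome $Y(A)$ of the market with contract set $A$ so that the map $A\mapsto Y(A)$ satisfies IRC and conforms to the signs $a(x)a(y)$. If contracts are bilateral, $Y(X)$ is supported.
\end{lemma}

The second lemma joins markets across the two-contract cuts of Proposition \ref{prop_type}.

\begin{lemma}\label{lma_support}
Under the hypotheses of Proposition \ref{prop_type}, a supported outcome exists for all conforming choice functions.
\end{lemma}

To obtain a stable outcome, we merge each connected set of agents of type $+1$ into one agent by Lemma \ref{lma_group}, and apply Lemma \ref{lma_support} to the merged market. A block of the resulting outcome would produce a positive circuit through an agent of type $-1$, and hence a split circuit.

\section{Application: Organizations and labor markets}\label{Sec_org}

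Suppose contracts are bilateral and there are two kinds of agents. An \textbf{organization} views all of its contracts as complements. An \textbf{ordinary agent}, such as an applicant, a worker, or a firm, views all of hers as substitutes. Any two agents may share contracts.

\begin{proposition}\label{prop_org}
A stable outcome exists for all such preferences if and only if every cycle of the network contains an even number of ordinary agents.
\end{proposition}

Without organizations, the condition says that the market is two-sided. Without ordinary agents, it always holds. In the pick-side problem of \cite{H25}, every cycle contains two applicants, whereas his counterexample with three organizations is a cycle with three applicants. Thus existence depends on the parity of cycles, and the number of organizations by itself is no obstacle.

\begin{example}
Organizations $o_1$ and $o_2$ recruit from one pool of applicants, and firms $f_1$ and $f_2$ hire from a separate pool of workers. Each pool has at least two people. There is one contract for each organization--applicant pair and each firm--worker pair. In addition, $o_k$ and $f_k$ can sign a partnership contract, for $k=1,2$.

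A cycle that avoids the partnerships contains either two applicants, or two firms and two workers. Any other cycle contains one applicant, two firms, and one worker. Hence a stable outcome always exists. The pattern is not a two-group pattern, since a firm has three mutual substitutes. Nor is it a trading pattern, since an organization has three mutual complements.
\end{example}

\section{Model with transferable utilities}\label{Sec_TU}

\subsection{Setting}

We now read $X$ as the set of primitive contracts. Agent $i$ has a \textbf{valuation} $v_i:2^{X_i}\to\mathbb{R}$. A \textbf{priced contract} is a pair $(x,p^x)$ in which the payments $p^x\in\mathbb{R}^{\N(x)}$ sum to zero. An agent's utility $u_i$ from a set of priced contracts is her valuation of its primitive contracts minus her payments, or $-\infty$ if a primitive contract is repeated. Let $\Ch_i(Y)$ be the collection of subsets of $Y_i$ that maximize $u_i$. An \textbf{outcome} is a set of priced contracts with distinct primitive contracts. We use the stability notion of \cite{H25}.

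\begin{definition}
An outcome $Y$ is \textbf{stable} if $Y_i\in\Ch_i(Y)$ for all $i$, and there is no nonempty set $Z$ of priced contracts, disjoint from $Y$, such that each $i\in\N(Z)$ has some $A^i\in\Ch_i(Y\cup Z)$ with $Z_i\subseteq A^i$ and $u_i(A^i)>u_i(Y_i)$.
\end{definition}

Let $E\equiv\{(x,i)\mid x\in X,\ i\in\N(x)\}$, and let $\mathbb{B}\subseteq\mathbb{R}^E$ be the space of price vectors whose payments sum to zero on each contract. The \textbf{demand} $\D_i(p_i)$ consists of the sets $\Phi\subseteq X_i$ that maximize $v_i(\Phi)-\sum_{x\in\Phi}p_i^x$. A \textbf{competitive equilibrium} is a pair $(\Phi,p)$ with $\Phi\subseteq X$, $p\in\mathbb{B}$, and $\Phi_i\in\D_i(p_i)$ for all $i$.

\begin{definition}
The valuation $v_i$ \textbf{conforms} to $\sigma$ if the following holds whenever $q_i$ is obtained from $p_i$ by lowering the price of one contract $y$, $\D_i(p_i)=\{\Phi\}$, and $\D_i(q_i)=\{\Psi\}$. For every $x\neq y$,
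\[
x\in\Psi\setminus\Phi\ \text{ implies }\ +1\in\sigma_i(x,y),\qquad x\in\Phi\setminus\Psi\ \text{ implies }\ -1\in\sigma_i(x,y).
\]
\end{definition}

Gross substitutes, gross complements, full substitutability, and Huang's full complementarity each imply conformity to the corresponding pattern.

\subsection{Characterization}

\begin{theorem}\label{thm_TU}
For any pattern $\sigma$, complete or not, the following are equivalent.
\begin{description}
\item[(i)] $\sigma$ has no odd circuit.
\item[(ii)] A competitive equilibrium exists for all valuations that conform to $\sigma$.
\item[(iii)] A stable outcome exists for all valuations that conform to $\sigma$.
\end{description}
\end{theorem}

\cite{H25} proves his TU result by transforming the market into one with only complements. This is impossible once an agent has three mutual substitutes. We start instead from prices at which the convexified demands clear the market. We then require the participants of each contract to agree, one pair at a time. If there is no odd circuit, none of these requirements creates a fractional vertex.

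Every profile of valuations conforms to a smallest pattern, which records the cross-price effects that actually occur. Theorem \ref{thm_TU} therefore has a consequence for arbitrary valuations: if no competitive equilibrium exists, the agents' cross-price effects form an odd circuit.

\section{Application: Competition among many platforms}\label{Sec_plat}

Suppose platforms sell memberships at personalized prices, with at most one primitive contract per platform--consumer pair. Memberships are gross complements for platforms and gross substitutes for consumers. By Theorem \ref{thm_TU} and the counting argument for Proposition \ref{prop_org}, an equilibrium is guaranteed exactly when every cycle contains an even number of consumers. This always holds in the duopoly of \cite{H25}.

The condition also holds for any number of platforms located on a line, if each consumer can reach only two neighboring platforms. If the platforms lie on a circle, with consumers between every two neighbors, existence is guaranteed if and only if the number of platforms is even.

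\section{Appendix}

\subsection{Proofs for Section \ref{Sec_NTU}}

We repeatedly use the following operation on complete patterns. If a circuit has $i_k=i_l$ with $k<l$, we can \textbf{cut} it at this agent. This gives two shorter circuits, on the contracts $x_{k+1},\dots,x_l$ and $x_{l+1},\dots,x_k$. Each is closed by a new link at that agent, and all links other than the $k$th and the $l$th are retained.

\begin{proof}[Proof of Proposition \ref{prop_type}]
(i) Fix an agent $i$. Put two of her contracts in the same \emph{class} if their other participants lie in the same component of the network without $i$. By 2-edge-connectivity, each class has at least two contracts.

Let $F\subseteq X_i$ meet each class in an even number of contracts. Pair the contracts of $F$ within classes, and complete each pair to a cycle. The symmetric difference $H$ of these cycles satisfies $H_i=F$, and $|H_j|$ is even for every $j$. Any choice of a pairing of $H_j$ for every $j$, with a permitted sign for each pair, decomposes $H$ into circuits. The product of all the chosen signs is therefore $+1$. Holding the choices at the other agents fixed, we obtain:
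\begin{quote}
$(*)$ The product of the signs over a pairing of $F$ depends neither on the pairing nor on the permitted signs chosen.
\end{quote}
Any two contracts of $i$ lie in such a set $F$. So each $\sigma_i(x,y)$ has a single element, which we denote by $\sigma_{xy}$.

We claim that, for any four distinct contracts of $i$,
\begin{equation}\label{four}
\sigma_{xy}\sigma_{zw}=\sigma_{xz}\sigma_{yw}=\sigma_{xw}\sigma_{yz}.
\end{equation}
If no class contains exactly three of the four, add one more contract from each class that contains exactly one, and apply $(*)$. Otherwise, say $x,y,z$ lie in one class, and let $w'\neq w$ lie in the class of $w$. For distinct $u,v\in\{x,y,z\}$, $(*)$ gives
\[
\sigma_{uv}\sigma_{ww'}=\sigma_{uw}\sigma_{vw'}=\sigma_{uw'}\sigma_{vw}.
\]
Hence $c\equiv\sigma_{uw}\sigma_{uw'}$ does not depend on $u$, and $\sigma_{uv}=c\,\sigma_{ww'}\sigma_{uw}\sigma_{vw}$. All three products in (\ref{four}) thus equal $c\,\sigma_{ww'}\sigma_{xw}\sigma_{yw}\sigma_{zw}$.

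By (\ref{four}), the product $\sigma_{xy}\sigma_{yz}\sigma_{xz}$ is unchanged when $z$ is replaced by $w$. So it has the same value $t_i$ for all triples. If $|X_i|\leq2$, choose $t_i$ freely. Fix $x_0\in X_i$, and set $a_i(x_0)=1$ and $a_i(x)=t_i\sigma_{x_0x}$ for $x\neq x_0$. Then $\sigma_{xy}=t_ia_i(x)a_i(y)$ for all $x\neq y$.

(ii) Suppose no two contracts separate $i$ from $j$. By Menger's theorem, they are joined by three paths with no contract in common. Any two of these paths form a circuit. In the product of the signs of the three circuits, each interior link of a path appears twice, and the remaining links contribute $t_it_j$. No circuit is odd, so $t_i=t_j$.
\end{proof}

We record a consequence. If all agents in a set $U$ have type $t$, their labels can be chosen so that
\begin{equation}\label{align}
a_i(x)=t\,a_j(x)\quad\text{for every contract $x$ between agents }i,j\in U.
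\end{equation}
To see this, give such a contract the sign $\eta(x)=t\,a_i(x)a_j(x)$. The product of $\eta$ along a cycle in $U$ equals the product of the signs of its links, which is $+1$. So there are $\varepsilon_i\in\{+1,-1\}$ with $\eta(x)=\varepsilon_i\varepsilon_j$ for all these contracts \citep{H53}. Replace each $a_i$ by $\varepsilon_ia_i$.

\begin{proof}[Proof of Lemma \ref{lma_group}]
The existence step is a fixed-point form of the alternate Deferred Acceptance algorithm of \cite{H25}. Superscripts $+$ and $-$ denote the parts of a set in the two groups.

\emph{Existence.} Given $T\subseteq X^-$, call $S\subseteq X^+$ \emph{viable} if $S_i\subseteq\Ch_i(S\cup T)$ for all $i$. By complementarity, a union of viable sets is viable. So $A^+$ has a largest viable subset $F_A(T)$. Define $G_A(S)\subseteq A^-$ symmetrically for $S\subseteq X^+$. Both maps increase with $A$. By substitutability, both decrease with their argument. By Tarski's theorem, $F_A\circ G_A$ has a greatest fixed point $Y^+(A)$. Put $Y^-(A)=G_A(Y^+(A))$.

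The outcome $Y=Y(A)$ is individually rational, since each of its parts is viable given the other. Suppose $Z\subseteq A\setminus Y$ blocks it, with, say, $Z^+\neq\emptyset$. Substitutability gives $Z_i^+\subseteq\Ch_i(Y\cup Z^+)$, and complementarity gives $Y_i^+\subseteq\Ch_i(Y\cup Z^+)$. Thus $Y^+\cup Z^+$ is viable given $Y^-$, contradicting $Y^+=F_A(Y^-)$.

\emph{Conformity.} Adding a contract of $X^+$ to $A$ raises $F_A$ and leaves $G_A$ unchanged. So $Y^+$ weakly expands and $Y^-$ weakly shrinks. Adding a contract of $X^-$ raises $G_A$ and leaves $F_A$ unchanged, with the opposite effects.

\emph{IRC.} It suffices to show $Y(A-y)=Y(A)$ for $y\in A\setminus Y(A)$. Let $S=Y^+(A)$ and $S'=Y^+(A-y)$. Since $y\notin Y(A)$, we have $G_{A-y}(S)=G_A(S)$, and $S$ is a fixed point for $A-y$. So $S\subseteq S'$, and it remains to show $S'\subseteq S$. If $y\in X^+$, this follows from the preceding paragraph. If $y\in X^-$, then $G_A(S')\subseteq G_A(S)$ does not contain $y$, so $G_A(S')=G_{A-y}(S')$. Hence $S'$ is a fixed point for $A$, and $S'\subseteq S$.

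\emph{Support.} Let contracts be bilateral and $Y=Y(X)$. Start with $B_i^+=X_i^+$ for all $i$. As long as some contract is in the sets of both its participants and one of them, $i$, rejects it from $B_i^+\cup Y^-$, delete it from the set of the other participant. By complementarity, no contract of $Y^+$ is ever deleted, and a contract left in only one set remains rejected there.

At the end, let $S\supseteq Y^+$ consist of the contracts still in two sets. Then $[\Ch_i(B_i^+\cup Y^-)]^+=S_i$ for all $i$. By IRC, $S$ is viable given $Y^-$, so $S=Y^+$. Construct the sets $B_i^-$ symmetrically. The menus $A_i=B_i^+\cup B_i^-$ cover $X$. By substitutability, $i$ rejects all of $A_i\setminus Y_i$ from $A_i$. IRC then gives $\Ch_i(A_i)=\Ch_i(Y_i)=Y_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lma_support}]
We use induction on the number of agents with at least three contracts.

\emph{A single type.} Suppose all these agents have the same type $t$. Give the other agents type $t$ too, and choose labels satisfying (\ref{align}). If $t=+1$, the pattern is a two-group pattern, and Lemma \ref{lma_group} applies.

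If $t=-1$, we use the standard operator for trading networks (\citealp{HK12}; \citealp{FJTT15}). Given menus $(A_j)$, let the new menu of $i$ consist of all $x\in X_i$ except those in $A_j\setminus\Ch_j(A_j)$, where $j$ is the other participant of $x$. Order menu profiles coordinatewise by the numbers $a_i(x)\mathbf{1}[x\in A_i]$. When one coordinate of $j$ rises, conformity implies that the indicator of $x\in A_j\setminus\Ch_j(A_j)$ moves weakly in the direction $a_j(x)=-a_i(x)$. So the operator is increasing and has a fixed point. There, every contract is on some menu, and an agent chooses a contract on her menu exactly when it is also on her partner's. The contracts on two menus thus form a supported outcome.

\emph{Two types.} Otherwise, Proposition \ref{prop_type}(ii) partitions $I$ into sets $P$ and $Q$ that are joined by exactly two contracts $e$ and $f$, and each of $P$ and $Q$ contains an agent with at least three contracts. By 2-edge-connectivity, both sets are connected.

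A \emph{passage} through $P$ is a sequence of links at agents of $P$ that leads from $e$ to $f$, with distinct contracts and distinct consecutive agents. Passages exist through both $P$ and $Q$, and one of each forms a circuit. So the signs along every passage have the same product $s$.

Replace $Q$ by a single agent $g$ with $X_g=K\equiv\{e,f\}$ and $\sigma_g(e,f)=\{s\}$. The new network is 2-edge-connected and has no odd circuit, so the induction hypothesis applies to it. The same is true if we replace $P$ by $g$.

A \emph{configuration} is a profile of menus for the agents of $P$ such that each contract inside $P$ is on some menu and is chosen by both its participants or by neither. For $A\subseteq K$, consider the configurations in which the contracts of $K$ on menus are exactly those of $A$. Let $R(A)$ be the family of subsets of $K$ that are chosen in such configurations. We have three facts.
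\begin{description}
\item[(a)] If $T\in R(A)$ and $T\subseteq A'\subseteq A$, then $T\in R(A')$. This follows from IRC.
\item[(b)] For each choice function $\Ch_g$ conforming to $s$, there are $A,A_g$ with $A\cup A_g=K$ and $\Ch_g(A_g)\in R(A)$. This is the induction hypothesis for $P$ and $g$.
\item[(c)] Each $R(A_0)$ is nonempty. Indeed, apply (b) to $\Ch_g(B)=B\cap A_0$. The chosen set $T$ satisfies $T\subseteq A_0\subseteq A$, and (a) applies.
\end{description}

We claim that there is a choice function $C$ on $K$, satisfying IRC and conforming to $s$, with $C(A)\in R(A)$ for all $A$.

\emph{Case $s=-1$.} Suppose $R(K)$ contains some $T\neq K$. Set $C(A)=T$ for $A\supseteq T$, which (a) allows, and choose the other values by (c). This $C$ satisfies IRC and substitutability. Suppose instead that $R(K)=\{K\}$. Apply (b) to $\{e\}\succ\{f\}\succ\emptyset$. The chosen set is not $K$, so $A\neq K$. If $e\notin A_g$, then $\Ch_g(A_g)=A_g\subseteq A$, which forces $A=K$. So $e\in A_g$, the chosen set is $\{e\}$, and $\{e\}\in R(\{e\})$ by (a). Likewise $\{f\}\in R(\{f\})$. Take $C(A)=A$.

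\emph{Case $s=+1$.} If $K\in R(K)$, set $C(K)=K$ and choose the other values by (c). If $\emptyset\in R(K)$, take $C\equiv\emptyset$. Otherwise $R(K)\subseteq\{\{e\},\{f\}\}$. Apply (b) to $\{e,f\}\succ\emptyset$. The chosen set must be $\emptyset$, so $A_g\neq K$ and $A\neq\emptyset$. By symmetry we may assume $\emptyset\in R(\{f\})$. If $\{e\}\in R(K)$, take $C(A)=A\cap\{e\}$. If not, $R(K)=\{\{f\}\}$. Apply (b) to $\{e,f\}\succ\{e\}\succ\emptyset$. If $e\in A_g$, then $\Ch_g(A_g)=A_g\subseteq A$, so $A=K$ and $A_g\in R(K)$, which is impossible. So $e\in A$ and the chosen set is $\emptyset$. Hence $\emptyset\in R(\{e\})$, and we take $C(A)=A\cap\{f\}$.

This proves the claim. Now apply the induction hypothesis to $Q$ and an agent $g$ with choice function $C$. Let $A_g$ be her menu in a supported outcome. Replacing $g$ by a configuration that witnesses $C(A_g)\in R(A_g)$ gives a supported outcome of the original market.
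\end{proof}

The next lemma traces how a candidate block falls apart.

\begin{lemma}\label{lma_unravel}
Suppose choices conform to $\sigma$. Let $Y\subseteq X$ and $W\subseteq X\setminus Y$. There are a set $W^*\subseteq W$ that is empty or blocks $Y$, a linear order on $W\setminus W^*$, and a participant $r(z)\in\N(z)$ for each $z\in W\setminus W^*$, such that each such $z$ satisfies one of the following.
\begin{description}
\item[(i)] $z\notin\Ch_{r(z)}(Y\cup W)$.
\item[(ii)] There is an earlier contract $c(z)\in X_{r(z)}$ with $r(c(z))\neq r(z)$ and $+1\in\sigma_{r(z)}(c(z),z)$.
\end{description}
\end{lemma}

\begin{proof}
Each agent keeps a list $L_i$, initially $W_i$. She \emph{cleans} it by deleting the contracts outside $\Ch_i(Y\cup L_i)$. By IRC, she then chooses every contract left on it. First let every agent clean her list. Then, as long as some $z'\in L_i$ is missing from the list of another of its participants, withdraw $z'$ from $L_i$ and let $i$ clean her list. Let $W^*$ consist of the contracts that remain at the end. It is empty or blocks $Y$.

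Order the other contracts by the time at which they first leave a list, breaking ties arbitrarily. Let $r(z)$ be the owner of the first list that $z$ leaves; this happens during a cleaning. If it is an initial cleaning, (i) holds. Otherwise $r(z)$ chose $z$ just before the withdrawal of some $z'$ and rejected it just after. Conformity gives (ii) with $c(z)=z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_NTU}]
(ii)$\Rightarrow$(iii) is immediate.

\medskip
\textbf{(iii)$\Rightarrow$(i).} We divide each agent's contracts into \emph{parts} and give a strict preference for each part. Combining the parts lexicographically yields a strict preference whose choice is the union of the choices in the parts. Unless stated otherwise, the two contracts of a link form a part for the agent of that link, and each of an agent's remaining contracts is a part by itself. She always chooses such a remaining contract if it is on the circuit, and always rejects it if not. All preferences below conform to $\sigma$.

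Take an odd circuit. Give the $k$th link the preference
\[
\{x_k,x_{k+1}\}\succ\{x_k\}\succ\emptyset\ \text{ if }s_k=+1,\qquad \{x_k\}\succ\{x_{k+1}\}\succ\emptyset\ \text{ if }s_k=-1.
\]
Every participant of $x_{k+1}$ other than $i_k$ always chooses it. So a stable outcome $Y$ contains $x_{k+1}$ if and only if $i_k$ chooses it from $Y+x_{k+1}$. Let $\xi_k=+1$ if $x_k\in Y$ and $\xi_k=-1$ otherwise. Then $\xi_{k+1}=s_k\xi_k$ for all $k$, which contradicts $s_1\cdots s_n=-1$.

Take a split circuit. After rotating or reversing it, we have $+1\in\sigma_{i_n}(x_n,y)$ and $-1\in\sigma_{i_n}(x_1,y)$. Add $y$ to the part of the $n$th link, with the preference $\{x_n,y\}\succ\{x_n,x_1\}\succ\{x_n\}\succ\emptyset$. Let the other participants of $y$ always choose it. Give every other link the preference $\{x_k,x_{k+1}\}\succ\emptyset$. The only individually rational outcomes are $\emptyset$ and $\{x_1,\dots,x_n\}$. The second blocks the first, and $\{y\}$ blocks the second.

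\medskip
\textbf{(i)$\Rightarrow$(ii).}

\emph{Step 1: Multilateral contracts.} Replace each contract $x$ with $|\N(x)|\geq3$ by a new agent, its \emph{hub}, and one bilateral copy of $x$ between the hub and each $i\in\N(x)$. Agent $i$ treats her copy as $x$. The hub chooses all the copies if all are available, and none otherwise; all its signs are $+1$. A stable outcome of the new market gives a stable outcome of the old one.

The new pattern also satisfies (i). Cutting an odd circuit at a hub leaves an odd circuit, and cutting a split circuit at a hub leaves a split circuit. So we need only consider circuits that visit each hub at most once. These correspond to circuits of $\sigma$, so none is odd. Suppose one is split by a contract $y$ at an agent $i$. The corresponding circuit of $\sigma$ is then split too, unless $y$ joins $i$ to a hub on the circuit. In that case, $y$ closes each of the two arcs between the split link and the hub into a circuit, and one of the two can be signed to be odd. Both alternatives are impossible.

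We may thus assume $|\N(x)|\leq2$ for all $x$. We use induction on $\sum_x|\N(x)|$, the case $X=\emptyset$ being trivial. Deleting contracts or participants preserves completeness and (i).

\medskip
\emph{Step 2: Unilateral contracts.} Suppose $\N(y)=\{i\}$. Delete $y$, and give $i$ the choice function $\Ch_i'(A)=\Ch_i(A+y)-y$. It satisfies IRC and conforms to $\sigma$. Let $Y'$ be stable in this smaller market. Put $Y=Y'+y$ if $y\in\Ch_i(Y'+y)$, and $Y=Y'$ otherwise. By IRC, $Y$ is individually rational. No block $Z$ of $Y$ has $y\in Y\cup Z$, because $Z-y$ would then be nonempty and block $Y'$.

Suppose $Z$ blocks $Y$, so that $y\notin Y\cup Z$. Let $W=Z+y$. We have $y\in\Ch_i(Y\cup W)$, since otherwise $Z$ blocks $Y'$ by IRC. Apply Lemma \ref{lma_unravel} to $Y$ and $W$. No block contains $y$, so $y\notin W^*$. Follow the map $c$ from $y$ until a contract satisfying part (i) of that lemma is reached. This gives distinct contracts
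\[
z_m=c(y),\quad z_{m-1}=c(z_m),\quad\dots,\quad z_1.
\]
The agent $r(z_1)$ chooses $z_1$ from $Y\cup Z$ but not from $Y\cup W$. So $r(z_1)=i$ and $-1\in\sigma_i(z_1,y)$. Also $+1\in\sigma_i(z_m,y)$ and $r(z_m)\neq i$, so $m\geq2$.

By completeness, $(z_1,r(z_2),z_2,\dots,r(z_m),z_m,i)$ is a circuit whose first $m-1$ links have sign $+1$. It is not odd, so it is positive. It is then split by $y$, a contradiction. Hence $Y$ is stable.

\medskip
\emph{Step 3: Bridges.} Now let all contracts be bilateral. Components can be treated separately, so let the network be connected. Suppose a single contract $e$ joins a set of agents $P$ to its complement $Q$. By induction, the market on $P$, with $e$ as a unilateral contract, has a stable outcome $Y_P$. Define $Y_Q$ likewise.

If both contain $e$, then $Y_P\cup Y_Q$ is stable, since a block would restrict to a block on $P$ or on $Q$. Otherwise, say $e\notin Y_P$. Let $Y_Q^0$ be stable in the market on $Q$ without $e$. A block of $Y_P\cup Y_Q^0$ that involves an agent of $P$ restricts to a block of $Y_P$, and any other block is a block of $Y_Q^0$. So $Y_P\cup Y_Q^0$ is stable.

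\medskip
\emph{Step 4: Merging.} We may now assume that the network is 2-edge-connected. Assign types by Proposition \ref{prop_type}, giving type $+1$ to agents with two contracts.

\emph{No positive circuit passes through an agent of type $-1$.} Otherwise, take a shortest one. If it repeated an agent, cutting it there would give two circuits that are positive, because neither is odd. One of them would pass through an agent of type $-1$. So its agents are distinct. Let $(x,i,x')$ be a link with $t_i=-1$. Agent $i$ has a third contract $y$, which is off the circuit. The three signs among $x,x',y$ multiply to $-1$, so $y$ splits the circuit, a contradiction.

Partition the agents into \emph{units}. Each agent of type $-1$ is a unit by herself. The other units are the components of the subnetwork induced by the agents of type $+1$. A contract is \emph{internal} if its participants are in the same unit, and \emph{crossing} otherwise. Every crossing contract has a participant of type $-1$.

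For a unit $U$ and a set $A$ of its crossing contracts, let $M_U(A)$ be the market on $U$ that has the internal contracts of $U$ and has the contracts of $A$ as unilateral contracts. We select a stable outcome $Y_U(A)$ of this market. If $U=\{i\}$ and $t_i=-1$, take $\Ch_i(A)$. Otherwise, (\ref{align}) makes the pattern on $U$ a two-group pattern with some labels $a_U$, and we take the outcome from Lemma \ref{lma_group}.

The \emph{merged market} has the units as agents, the crossing contracts as contracts, and the choice functions $\Ch_U(A)=Y_U(A)\cap A$. A unit of type $-1$ keeps its signs, and a unit of type $+1$ has the signs $a_U(x)a_U(y)$. By Lemma \ref{lma_group}, the choice functions satisfy IRC and conform to these signs. The merged network is 2-edge-connected.

The merged pattern has no odd circuit. Cutting a circuit at a unit of type $+1$ preserves the total product of signs, so a shortest odd circuit would visit each such unit at most once. Replace each such link $(x,U,x')$ by a path inside $U$. The signs of the new links multiply to $a_U(x)a_U(x')$, so we would obtain an odd circuit of $\sigma$.

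By Lemma \ref{lma_support}, the merged market has a supported outcome. Choose its menus $A_U$ so that each unsigned crossing contract is on exactly one menu. The outcomes $Y_U(A_U)$ agree on crossing contracts, so their union $Y$ is individually rational.

\medskip
\emph{Step 5: Stability.} Suppose $Z$ blocks $Y$. Say that $z\in Z$ \emph{belongs} to $U$ if it is internal to $U$ or lies in $A_U$. Each $z\in Z$ belongs to exactly one unit.

Fix a unit $U$. Add to $M_U(A_U)$ the other crossing contracts of $U$, and let their second participant be an outsider who rejects everything. In this market, apply Lemma \ref{lma_unravel} to the outcome $Y_U(A_U)$ and the set $W$ of contracts in $Z$ that have a participant in $U$. The set $W^*$ contains no contract of the outsider, so it is empty by the stability of $Y_U(A_U)$.

Let $z$ belong to $U$. Then $r(z)\in U$. Since $Z$ blocks $Y$, part (i) of Lemma \ref{lma_unravel} fails for $z$, so $c(z)$ is defined. The contract $c(z)$ has two participants in the enlarged market. It is therefore either internal to $U$ and earlier than $z$, or a crossing contract that belongs to another unit.

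For each $z\in Z$, take $r(z)$ and $c(z)$ from the unit to which $z$ belongs. Then, for all $z\in Z$,
\[
z,c(z)\in Z_{r(z)},\qquad r(c(z))\neq r(z),\qquad +1\in\sigma_{r(z)}(z,c(z)).
\]
A periodic orbit of the map $c:Z\to Z$ is thus a positive circuit. It contains a crossing contract, because within a unit $c$ leads to strictly earlier contracts. So it passes through an agent of type $-1$, contrary to Step 4. Hence $Y$ is stable.
\end{proof}

\subsection{Proof for Section \ref{Sec_org}}

\begin{proof}[Proof of Proposition \ref{prop_org}]
This is a many-sides pattern in which an organization has one side and an ordinary agent has one side per contract. The number of negative links in a circuit is half the number of incidences between its contracts and ordinary agents. The contracts of a circuit can be partitioned into cycles, and this count is additive over the cycles. So an odd circuit exists if and only if some cycle has an odd number of ordinary agents. Now apply Corollary \ref{cor_sides}.
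\end{proof}

\subsection{Proofs for Section \ref{Sec_TU}}

A \textbf{move} of agent $i$ is a nonzero vector $d\in\{-1,0,1\}^E$ that vanishes outside her coordinates and satisfies $d_i^xd_i^y\in\sigma_i(x,y)$ for any two distinct contracts $x,y$ in its support. Suppose two moves with disjoint supports each have a nonzero entry for a contract $x$. They then belong to different agents. We say that they \textbf{agree} at $x$ if these entries are equal, and \textbf{clash} at $x$ otherwise.

A vector is \textbf{connected} if it is a sum of moves with pairwise disjoint supports, and the graph that joins two of these moves when they agree at some contract is connected. The negative of a connected vector is connected.

\begin{lemma}\label{lma_clash}
If $\sigma$ has no odd circuit and $d$ is connected, then $d_i^xd_j^x\geq0$ for all $x$ and all $i,j\in\N(x)$.
\end{lemma}

\begin{proof}
Suppose not. Among the pairs of moves of $d$ that clash, take one at the least distance in the graph, and let $d^1,\dots,d^n$ be a shortest path between them. Let $d^1$ and $d^n$ clash at $x_1$, and let $d^{k-1}$ and $d^k$ agree at $x_k$ for $k=2,\dots,n$.

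These contracts are distinct. If $x_k=x_1$ for some $k\geq2$, then either $d^1$ clashes with $d^{k-1}$ or $d^k$ clashes with $d^n$, at a smaller distance. If $x_k=x_l$ with $2\leq k<l$, then either $d^{k-1}$ agrees with $d^l$, which shortens the path, or $d^k$ clashes with $d^{l-1}$, at a smaller distance.

Let $i_k$ be the agent of $d^k$, and let $s_k$ be the product of the entries of $d^k$ for $x_k$ and $x_{k+1}$, with $x_{n+1}=x_1$. This defines a circuit. In $s_1\cdots s_n$, the contract $x_1$ contributes $-1$ and every other contract contributes $+1$. So the circuit is odd, a contradiction.
\end{proof}

Call a polytope in $\mathbb{R}^E$ \textbf{good} if its vertices are $0$--$1$ vectors and the difference between the endpoints of each edge is connected.

\begin{lemma}\label{lma_poly}
Suppose $\sigma$ has no odd circuit. Let $P$ be a good polytope, and let $H=\{z\mid z_i^x=z_j^x\}$ for distinct $i,j\in\N(x)$. Then $P\cap H$ is good.
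\end{lemma}

\begin{proof}
Let $\ell(z)=z_i^x-z_j^x$. This function is an integer at each vertex of $P$. By Lemma \ref{lma_clash}, it changes by at most one along an edge. So no edge has its endpoints strictly on opposite sides of $H$, and every vertex of $P\cap H$ is a vertex of $P$.

Take an edge of $P\cap H$, and let $F$ be the smallest face of $P$ that contains it. The edge equals $F\cap H$ and meets the relative interior of $F$, so $\dim F\leq2$. If $\dim F=1$, it is an edge of $P$ and we are done.

If $\dim F=2$, the edge is a diagonal of $F$, so $F$ has at least four vertices. The projection onto two suitable coordinates is injective on the plane of $F$ and sends its vertices into $\{0,1\}^2$. Hence $F$ is a parallelogram. Write its vertices as $z$, $z+d$, $z+d'$, and $z+d+d'$, with the diagonal running from the first to the last. All four are $0$--$1$ vectors, so $d$ and $d'$ have disjoint supports. Both are connected, since they come from edges of $P$.

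Since $F\not\subseteq H$, we have $\ell(d)=-\ell(d')\neq0$. Thus one of $d,d'$ is nonzero at $(x,i)$, the other is nonzero at $(x,j)$, and these entries are equal. So a move of $d$ agrees with a move of $d'$, and $d+d'$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_TU}]
\textbf{(i)$\Rightarrow$(ii).} The function
\[
V(p)=\sum_{i\in I}\max_{\Phi\subseteq X_i}\Big\{v_i(\Phi)-\sum_{x\in\Phi}p_i^x\Big\}
\]
is convex, piecewise linear, and bounded below by $\sum_iv_i(\emptyset)$. So it attains a minimum over $\mathbb{B}$ at some $p$. Identify sets with their indicator vectors, and let $P=\prod_i\operatorname{conv}\D_i(p_i)$. The subdifferential of $V$ at $p$ is $-P$. Hence some $z\in P$ is orthogonal to $\mathbb{B}$, which means that
\begin{equation}\label{agree}
z_i^x=z_j^x\quad\text{for all }x\in X\text{ and }i,j\in\N(x).
\end{equation}

The polytope $P$ is good. Along an edge of $P$ only one agent's coordinates change, between the endpoints $\Phi$ and $\Psi$ of an edge of $\operatorname{conv}\D_i(p_i)$. A small change of her prices that exposes this edge makes her demand exactly $\{\Phi,\Psi\}$. For $y\in\Psi\setminus\Phi$, a further small rise in the price of $y$ makes it $\{\Phi\}$, and a small fall makes it $\{\Psi\}$. The reverse holds for $y\in\Phi\setminus\Psi$. By conformity, the difference between $\Psi$ and $\Phi$ is a move.

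Impose the equations (\ref{agree}) on $P$ one at a time. By Lemma \ref{lma_poly}, the resulting polytope is good. It contains $z$, so it has a vertex. This vertex is a $0$--$1$ point of $P$ that satisfies (\ref{agree}), and with $p$ it forms a competitive equilibrium.

\medskip
\textbf{(ii)$\Rightarrow$(iii).} We follow the standard argument (\citealp{HKNOW13}; \citealp[Lemma 1]{H25}). Let $Y$ consist of the contracts of an equilibrium at their prices $p$. Clearly $Y_i\in\Ch_i(Y)$ for all $i$. If $Z$ blocks $Y$, each $i\in\N(Z)$ obtains more than her maximal utility at $p$. So she pays strictly less in $Z$ than she would pay at $p$ for the same primitive contracts. Summing over $\N(Z)$ gives $0<0$.

\medskip
\textbf{(iii)$\Rightarrow$(i).} Take an odd circuit with $m$ negative links. As in the proof of Theorem \ref{thm_NTU}, the two contracts of a link form a part for its agent, and each of an agent's remaining contracts is a part by itself. Valuations are additive across parts, and each part values $\emptyset$ at $0$. A single-contract part has value $0$ if the contract is on the circuit and $-1$ if not. Below, positive links receive supermodular valuations and negative links receive submodular ones. On two contracts, these are gross complements and gross substitutes, respectively. So all valuations conform to $\sigma$.

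By additivity, a stable outcome remains stable when each part is treated as a separate agent, and we treat them so. Suppose a stable outcome exists. In it, every part has a nonnegative payoff, so no contract off the circuit is signed. Let $L$ be a large number. Since the total value is nonnegative, no part holds a set that it values at $-L$.

The parts involved in a sequence of consecutive contracts are connected through those contracts. So prices can implement any division of the value of the sequence. The blocks below use prices bounded independently of $L$, so no part chooses a set valued at $-L$ in them either.

\emph{Case $m=1$.} Let the $n$th link be the negative one. It values $\{x_1\}$ at $0$, $\{x_n\}$ at $2$, and the pair at $-L$. The first link values $\{x_1\}$ and $\{x_1,x_2\}$ at $1$, and $\{x_2\}$ at $-L$. Every other link values its pair at $0$ and a single contract at $-L$.

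The signed set must be $\emptyset$ or $\{x_1\}$. The first is blocked by $x_1$, with its value shared among its participants. In the second, the $n$th link has a payoff of at most $1$. It is blocked by $x_2,\dots,x_n$, with the $n$th link paying a total of $1/2$ that is shared among the other parts involved. Indeed, the $n$th link drops $x_1$ and obtains $3/2$, while the first link chooses both $x_1$ and $x_2$ and gains its share.

\emph{Case $m\geq3$.} Each positive link values its pair at $0$ and a single contract at $-L$. Each negative link values a single contract at $1/2$ and its pair at $-L$. Number the negative links cyclically modulo $m$. Let $\pi_j$ be the payoff of the $j$th, and let $S_j$ be the sequence of contracts between the $j$th and the next.

Each $S_j$ is signed entirely or not at all, and no two consecutive sequences are signed. If $S_j$ is signed, then $\pi_j+\pi_{j+1}\leq1$, because the parts involved share a value of $1$. If $S_j$ is unsigned, then $\pi_j+\pi_{j+1}\geq1$, because otherwise $S_j$ blocks at suitable prices.

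Call $j$ \emph{idle} if $\pi_j=0$ and $S_j$ is unsigned. Since $m$ is odd, some two consecutive sequences are unsigned, so some $j$ is idle. For an idle $j$ we have $\pi_{j+1}\geq1$, so $S_{j+1}$ is signed. Then $\pi_{j+2}=0$ and $S_{j+2}$ is unsigned, so $j+2$ is idle. Since $m$ is odd, repeating this shows that $j+1$ is idle. But $S_{j+1}$ is signed, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Abeledo and Isaak(1991)]{AI91} Abeledo, H. G., Isaak, G., 1991. A characterization of graphs that ensure the existence of stable matchings. \emph{Mathematical Social Sciences}, 22, 93--96.

\bibitem[Ayg\"un and S\"onmez(2013)]{AS13} Ayg\"un, O., S\"onmez, T., 2013. Matching with contracts: Comment. \emph{American Economic Review}, 103, 2050--2051.

\bibitem[Baldwin and Klemperer(2019)]{BK19} Baldwin, E., Klemperer, P., 2019. Understanding preferences: ``Demand types'', and the existence of equilibrium with indivisibilities. \emph{Econometrica}, 87, 867--932.

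\bibitem[Bando and Hirai(2021)]{BH21} Bando, K., Hirai, T., 2021. Stability and venture structures in multilateral matching. \emph{Journal of Economic Theory}, 196, 105292.

\bibitem[Commoner(1973)]{C73} Commoner, F. G., 1973. A sufficient condition for a matrix to be totally unimodular. \emph{Networks}, 3, 351--365.

\bibitem[Danilov, Koshevoy, and Lang(2001)]{DKL01} Danilov, V., Koshevoy, G., Lang, C., 2001. Substitutes, complements and equilibrium in two-sided market models. \emph{Working paper}.

\bibitem[Danilov, Koshevoy, and Murota(2001)]{DKM01} Danilov, V., Koshevoy, G., Murota, K., 2001. Discrete convexity and equilibria in economies with indivisible goods and money. \emph{Mathematical Social Sciences}, 41, 251--273.

\bibitem[Fleiner(2003)]{F03} Fleiner, T., 2003. A fixed-point approach to stable matchings and some applications. \emph{Mathematics of Operations Research}, 28, 103--126.

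\bibitem[Fleiner et al.(2015)]{FJTT15} Fleiner, T., Jank\'o, Z., Tamura, A., Teytelboym, A., 2015. Trading networks with bilateral contracts. arXiv:1510.01210.

\bibitem[Harary(1953)]{H53} Harary, F., 1953. On the notion of balance of a signed graph. \emph{Michigan Mathematical Journal}, 2, 143--146.

\bibitem[Hatfield and Kominers(2012)]{HK12} Hatfield, J. W., Kominers, S. D., 2012. Matching in networks with bilateral contracts. \emph{American Economic Journal: Microeconomics}, 4, 176--208.

\bibitem[Hatfield et al.(2013)]{HKNOW13} Hatfield, J. W., Kominers, S. D., Nichifor, A., Ostrovsky, M., Westkamp, A., 2013. Stability and competitive equilibrium in trading networks. \emph{Journal of Political Economy}, 121, 966--1005.

\bibitem[Hatfield and Milgrom(2005)]{HM05} Hatfield, J. W., Milgrom, P. R., 2005. Matching with contracts. \emph{American Economic Review}, 95, 913--935.

\bibitem[Huang(2022a)]{H22a} Huang, C., 2022a. Two-sided matching with firms' complementary preferences. arXiv:2205.05599.

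\bibitem[Huang(2022b)]{H22b} Huang, C., 2022b. Firm-worker hypergraphs. arXiv:2211.06887.

\bibitem[Huang(2025)]{H25} Huang, C., 2025. Matching to two sides. arXiv:2509.10942.

\bibitem[Huang(2026)]{H26} Huang, C., 2026. Stable matching under regulation. arXiv:2610.34412.

\bibitem[Jagadeesan and Teytelboym(2024)]{JT24} Jagadeesan, R., Teytelboym, A., 2024. The economics of equilibrium with indivisible goods. arXiv:2412.07946.

\bibitem[Kelso and Crawford(1982)]{KC82} Kelso, A. S., Crawford, V. P., 1982. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50, 1483--1504.

\bibitem[Neary(2026)]{N26} Neary, P. R., 2026. When are complements and substitutes dual? arXiv:2610.39844.

\bibitem[Ostrovsky(2008)]{O08} Ostrovsky, M., 2008. Stability in supply chain networks. \emph{American Economic Review}, 98, 897--923.

\bibitem[Rostek and Yoder(2020)]{RY20} Rostek, M., Yoder, N., 2020. Matching with complementary contracts. \emph{Econometrica}, 88, 1793--1827.

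\bibitem[Roth(1984)]{R84} Roth, A. E., 1984. Stability and polarization of interests in job matching. \emph{Econometrica}, 52, 47--57.

\bibitem[Sun and Yang(2006)]{SY06} Sun, N., Yang, Z., 2006. Equilibria and indivisibilities: Gross substitutes and complements. \emph{Econometrica}, 74, 1385--1402.

\bibitem[Teytelboym(2014)]{T14} Teytelboym, A., 2014. Gross substitutes and complements: A simple generalization. \emph{Economics Letters}, 123, 135--138.

\bibitem[Yannakakis(1985)]{Y85} Yannakakis, M., 1985. On a class of totally unimodular matrices. \emph{Mathematics of Operations Research}, 10, 280--304.

\end{thebibliography}
\end{document}
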